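\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\conv}{conv}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}

\title{Monotone valuations and mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every monotone, translation invariant, homogeneous valuation on convex bodies in $\R^n$ is shown to be a summand of a mixed volume. In each degree between $2$ and $n-2$ there are monotone valuations which are not limits of sums of mixed volumes, in contrast to the theorems of Firey and McMullen in degrees $1$ and $n-1$. The unitarily invariant limits of sums of mixed volumes are determined explicitly.
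\end{abstract}

\thanks{{\it MSC classification}: 52B45, 52A39, 53C65}

\maketitle

\section{Introduction}

Let $\K^n$ be the set of non-empty compact convex subsets of $\R^n$, with the Hausdorff metric, and let $B$ be the unit ball. A function $\phi:\K^n\to\R$ is a {\it valuation} if
\begin{displaymath}
\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
\end{displaymath}
whenever $K,L,K\cup L\in\K^n$. All valuations in this paper are translation invariant. We call $\phi$ {\it monotone} if $K\subset L$ implies $\phi(K)\leq\phi(L)$.

The basic monotone valuations are the mixed volumes
\begin{equation}\label{eq_mixed}
K\mapsto V(K[k],L_1,\ldots,L_{n-k}),\quad L_1,\ldots,L_{n-k}\in\K^n,
\end{equation}
where $K[k]$ stands for $k$ copies of $K$. McMullen \cite{mcmullen80} conjectured, and Alesker \cite{alesker01} proved, that their linear combinations are dense among all continuous valuations. Knoerr \cite{knoerr} showed that finitely many of them suffice to represent a smooth valuation. These results allow coefficients of both signs and give no information on the monotone cone.

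The following is known about that cone.
\begin{enumerate}
\item A monotone valuation is continuous (McMullen \cite{mcmullen77}).
\item Its homogeneous components are monotone (Bernig and Fu \cite{bernig_fu}).
\item If it is homogeneous of degree $1$ or $n-1$, then it is a mixed volume (Firey \cite{firey}, McMullen \cite{mcmullen90}).
\end{enumerate}

In the other degrees a single mixed volume is not enough. The sum of the areas of the projections onto the two coordinate lines of $\C^2$ is monotone, but it violates the Brunn-Minkowski inequality. So one has to allow sums and limits. Let $\M_k$ be the cone of monotone valuations which are homogeneous of degree $k$, and let $\Cc_k\subset\M_k$ be the closed convex cone generated by the valuations \eqref{eq_mixed}. Positive superpositions of mixed volumes were studied by Dang and Xiao \cite{dang_xiao}.

The theorems of Firey and McMullen leave open how $\M_k$ is related to mixed volumes for $2\leq k\leq n-2$, and in particular whether $\M_k=\Cc_k$. This is the monotone counterpart of McMullen's conjecture. To our knowledge it has not been answered before.

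Our first result says that a monotone valuation can always be completed to one mixed volume.

\begin{MainTheorem}\label{thm_summand}
Let $1\leq k\leq n-1$ and $\phi\in\M_k$. Then there is $L\in\K^n$ such that
\begin{displaymath}
K\mapsto V(K[k],L[n-k])-\phi(K)
\end{displaymath}
is monotone and $V(B[k],L[n-k])\leq c_n\phi(B)$, where $c_n$ depends only on $n$.

Consequently, for every monotone valuation $\phi$, homogeneous or not, there are $c>0$ and $L\in\K^n$ such that $K\mapsto c\vol(K+L)-\phi(K)$ is monotone.
\end{MainTheorem}

The second result shows that the completion cannot be avoided, and answers the question above in all dimensions and degrees.

\begin{MainTheorem}\label{thm_cones}
Let $1\leq k\leq n-1$. Then $\M_k=\Cc_k$ if and only if $k=1$ or $k=n-1$. If $2\leq k\leq n-2$, then $\M_k\setminus\Cc_k$ contains a smooth even valuation.
\end{MainTheorem}

In a complex vector space the gap between the two cones can be computed. Write $K|E$ for the orthogonal projection of $K$ onto $E$. For $K\subset\C^m$, let $\Phi_\R(K)$ be the mean of $\vol_{2m-2}(K|E)$ over all real subspaces $E$ of codimension $2$, and let $\Phi_\C(K)$ be its mean over all complex hyperplanes.

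\begin{MainTheorem}\label{thm_unitary}
Let $\R^n=\C^m$ with $m\geq2$.
\begin{enumerate}[i)]
\item A continuous $\U(m)$-invariant valuation $\phi$ of degree $k$, $1\leq k\leq n-1$, belongs to $\Cc_k$ if and only if
\begin{displaymath}
\phi(K)=\int_{\Gr_k}\vol_k(K|E)\,d\nu(E)
\end{displaymath}
for a non-negative measure $\nu$ on the real Grassmannian $\Gr_k$.
\smallskip
\item For $t\geq0$, the valuation $\Phi_\R-t\Phi_\C$ is monotone if and only if $t\leq\frac{m}{4m-2}$. It belongs to $\Cc_{n-2}$ if and only if $t\leq\frac1{2m-1}$.
\end{enumerate}
\end{MainTheorem}

Bernig and Fu \cite{bernig_fu} determined the monotone $\U(m)$-invariant valuations and showed that not all of them have a non-negative measure $\nu$. The first half of ii) is a special case of their work, and we include a short proof. What is new in Theorem \ref{thm_unitary} is the comparison with mixed volumes of arbitrary bodies.

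A related result is the classification by Abardia and Bernig \cite{abardia_bernig} of the $\SL(m,\C)$-contravariant Minkowski valuations, which for $m\geq 3$ are mixed volumes with a planar body placed in a complex line. They recognize the mixed volume by means of Minkowski's existence theorem, applied to measures close to one carried by three vectors with sum zero. They exclude the intermediate degrees through Klain functions, which in the critical degree they follow along a curve of subspaces of varying K\"ahler angle. We do not need their classification, but like them we use Klain functions in intermediate degrees, and our other devices bear some resemblance to theirs. Theorem \ref{thm_summand} comes from an existence result of Minkowski type for a monotone valuation. For Theorem \ref{thm_cones} we glue sixteen balanced triples of vectors along two octagons, each close to a complex line. Theorem \ref{thm_unitary} is read off from Klain functions.

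Two further debts should be named. A variational problem like that of Proposition \ref{prop_minkowski} was used by Dang and Xiao \cite{dang_xiao} for superpositions of mixed volumes, and the matrix inequality in Lemma \ref{lemma_matrix} is of the kind behind the reverse Khovanskii-Teissier inequalities \cite{popovici,lehmann_xiao}. The plan of Section \ref{sec_network} is to find an extremal balanced complex which violates the Hodge index theorem, and to apply Milman's converse of the Krein-Milman theorem. This plan is due to Babaee and Huh \cite{babaee_huh}, who used it, with a different complex, to disprove a conjecture of Demailly on positive currents; see also \cite{adiprasito_babaee}.

We do not know whether every element of $\M_k$ is a difference of two elements of $\Cc_k$.

\section{Background and conventions}

Our general reference is \cite{schneider}. We write $S$ for the unit sphere of $\R^n$, $du$ for its surface measure, and $\kappa_n=\vol(B)$. For subspaces $E,F$ of equal dimension, $\cos(E,F)$ is the factor by which the orthogonal projection from $E$ to $F$ multiplies volumes. One has $\cos(E,F)=\cos(E^\perp,F^\perp)$.

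\subsection{Support function}

Let $h_K$ be the support function of $K$, and let $\K^n_+$ be the set of bodies with smooth boundary and positive curvature. Every smooth function on $S$ is a difference of support functions of such bodies.

By Aleksandrov's theorem, $h_K$ has a second order Taylor expansion at almost every $u\in S$. We denote the Hessian by $X_K(u)$ and regard it as a positive semidefinite operator on $u^\perp$.

Let $\rho\geq0$ be a smooth radial function of integral $1$ supported in $B$, and put $\rho_\varepsilon(z)=\varepsilon^{-n}\rho(z/\varepsilon)$. The formula
\begin{displaymath}
h_{K_\varepsilon}(x)=\varepsilon|x|+\int h_K(x+|x|z)\rho_\varepsilon(z)\,dz
\end{displaymath}
defines bodies $K_\varepsilon\in\K^n_+$ which converge to $K$ as $\varepsilon\to0$ (see \cite[Section 3.4]{schneider}). This regularization preserves inclusions. Moreover,
\begin{equation}\label{eq_ae}
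X_{K_\varepsilon}(u)\to X_K(u)\quad\text{for almost all }u\in S.
\end{equation}
To see this, substitute $y=x+|x|z$. The second $x$-derivatives of the resulting kernel at $x=u$ are $O(\varepsilon^{-n-2})$ and are supported in $|y-u|\leq\varepsilon$. Hence the remainder $o(|y-u|^2)$ of the Taylor expansion does not contribute in the limit.

\subsection{Mixed volumes}

The mixed area measure $S(K_1,\ldots,K_{n-1};\cdot)$ is characterized by
\begin{displaymath}
V(K_1,\ldots,K_n)=\frac1n\int_Sh_{K_n}\,dS(K_1,\ldots,K_{n-1};\cdot).
\end{displaymath}
For bodies in $\K^n_+$ its density is the mixed discriminant $D(X_{K_1},\ldots,X_{K_{n-1}})$. For an arbitrary body $L$, the absolutely continuous part of $S(L[n-1];\cdot)$ has density $\det X_L$ (see \cite{hug}).

If $K$ lies in a $k$-dimensional subspace $E$, then
\begin{equation}\label{eq_projection}
\binom nkV(K[k],L_1,\ldots,L_{n-k})=\vol_k(K)\,V_{E^\perp}(L_1|E^\perp,\ldots,L_{n-k}|E^\perp),
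\end{equation}
where $V_{E^\perp}$ is the mixed volume in $E^\perp$. In particular, $K\mapsto\vol_k(K|E)$ is of the form \eqref{eq_mixed}.

By the Aleksandrov-Fenchel inequality, $\psi(K)=V(K[2],L_1,\ldots,L_{n-2})$ satisfies
\begin{equation}\label{eq_bm}
\psi(K+K')^{1/2}\geq\psi(K)^{1/2}+\psi(K')^{1/2},\quad\forall K,K'.
\end{equation}

\subsection{Translation invariant valuations}

The continuous valuations of degree $k$ form a Banach space $\Val_k$ with norm $\sup_{K\subset B}|\phi(K)|$. By \c{}\cite{mcmullen77}, each $\phi\in\Val_k$ has a polarization $\phi(K_1,\ldots,K_k)$, which is symmetric, continuous and Minkowski linear in each argument. It is a fixed finite linear combination of values of $\phi$ at sums of the $K_i$.

\begin{Lemma}\label{lemma_compact}
The set $\{\phi\in\M_k:\phi(B)=1\}$ is compact in $\Val_k$.
\end{Lemma}

\begin{proof}
For $K\subset B$, the polynomial $t\mapsto\phi(K+tB)$ has degree at most $k$ and maps $[0,1]$ into $[0,2^k]$. Its coefficients are therefore bounded in terms of $k$. If $K,L\subset B$ have Hausdorff distance $\delta\leq1$, then $\phi(L)\leq\phi(K+\delta B)\leq\phi(K)+C_k\delta$. The set is closed, so the Arzel\`a-Ascoli theorem applies.
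\end{proof}

The same estimate shows that it makes no difference whether $\Cc_k$ is defined by pointwise limits or by limits in norm.

A valuation $\phi\in\Val_k$ is {\it smooth} if $g\mapsto\phi\circ g$ is a smooth map from $\GL(n)$ to $\Val_k$. Averaging against a smooth approximate identity on $\GL(n)$, we see that every $\phi\in\M_k$ is a limit of smooth elements of $\M_k$. These are even if $\phi$ is even.

A smooth valuation is obtained by integrating a differential form over the normal cycle \cite{alesker06}, and its first variation was computed in \cite[Section 2]{bernig_fu}. If the normal cycle is parametrized by the outer normal, the result reads as follows.

\begin{Proposition}[Alesker, Bernig-Fu]\label{prop_variation}
Let $\phi\in\Val_k$ be smooth, $1\leq k\leq n$. There is a smooth family $(P_u)_{u\in S}$, where $P_u(X)$ is a linear combination of the minors of order $k-1$ of a symmetric operator $X$ on $u^\perp$, such that
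\begin{displaymath}
\phi(K[k-1],L)=\frac1n\int_Sh_L(u)P_u(X_K(u))\,du,\quad\forall K,L\in\K^n_+.
\end{displaymath}
The valuation $\phi$ is monotone if and only if $P_u(X)\geq0$ for all $u$ and all positive semidefinite $X$.
\end{Proposition}

For the volume one has $P_u=\det$.

The restriction of $\phi\in\Val_k$ to a $k$-dimensional subspace $E$ equals $\Kl_\phi(E)\vol_k$. The function $\Kl_\phi$ on $\Gr_k$ is the {\it Klain function}. It determines $\phi$ if $\phi$ is even \cite{klain}.

Now let $\R^n=\C^m$. The $\U(m)$-invariant elements of $\Val_k$ are even and smooth, and they form a space $\Val_k^{\U(m)}$ of dimension $1+\lfloor\min(k,n-k)/2\rfloor$ \cite{alesker03}. They are constant coefficient valuations in the sense of \cite[Sections 2 and 3]{bernig_fu}, which has the following consequence.

\begin{Proposition}[Bernig-Fu]\label{prop_angular}
If $\psi\in\Val_j^{\U(m)}$ and $Q$ is a polytope, then
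\begin{displaymath}
\psi(Q)=\sum_F\Kl_\psi(\bar F)\,\gamma(F,Q)\vol_j(F).
\end{displaymath}
Here $F$ runs over the $j$-dimensional faces of $Q$, $\bar F$ is the subspace parallel to $F$, and $\gamma(F,Q)$ is the normalized exterior angle.
\end{Proposition}

\section{Completion to a mixed volume}

We begin with a statement from linear algebra.

\begin{Lemma}\label{lemma_matrix}
Let $P$ be a linear combination of the minors of order $r$ of a symmetric $d\times d$ matrix. Suppose that $P$ is non-negative on positive semidefinite matrices. Then the polarization of $P$ is non-negative on positive semidefinite matrices, and
\begin{displaymath}
P(X)\det Y\leq\binom drP(Y)\,D(X[r],Y[d-r])
\end{displaymath}
whenever $X$ is positive semidefinite and $Y$ is positive definite.
\end{Lemma}

\begin{proof}
By the Cauchy-Binet formula there is a quadratic form $q$ on $\Lambda^r\R^d$ such that, for any finite family of vectors $\xi_j$,
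\begin{equation}\label{eq_cb}
P\Big(\sum_jx_j\,\xi_j\otimes\xi_j\Big)=\sum_{j_1<\cdots<j_r}x_{j_1}\cdots x_{j_r}\,q(\xi_{j_1}\wedge\cdots\wedge\xi_{j_r}).
\end{equation}
Taking a family of $r$ vectors, we see that $q\geq0$ on simple vectors. The first claim follows.

For the second, choose a basis with $Y=\sum\xi_j\otimes\xi_j$ and $X=\sum x_j\,\xi_j\otimes\xi_j$, where $x_j\geq0$. The numbers $q(\xi_{j_1}\wedge\cdots\wedge\xi_{j_r})$ are non-negative and add up to $P(Y)$, so each is at most $P(Y)$. By \eqref{eq_cb},
\begin{displaymath}
P(X)\leq P(Y)\,e_r(x_1,\ldots,x_d),
\end{displaymath}
where $e_r$ is the elementary symmetric function. Comparing coefficients in $\det(Y+tX)=\det Y\prod(1+tx_j)$ gives $e_r(x)\det Y=\binom drD(X[r],Y[d-r])$.
\end{proof}

\begin{Lemma}\label{lemma_measures}
Let $\phi\in\M_k$ be smooth, $1\leq k\leq n$. There are non-negative measures $S_\phi(K_1,\ldots,K_{k-1};\cdot)$ on $S$, weakly continuous in $K_1,\ldots,K_{k-1}\in\K^n$, such that
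\begin{displaymath}
\phi(K_1,\ldots,K_k)=\frac1n\int_Sh_{K_k}\,dS_\phi(K_1,\ldots,K_{k-1};\cdot).
\end{displaymath}
They satisfy
\begin{equation}\label{eq_fatou}
S_\phi(K_1,\ldots,K_{k-1};\cdot)\geq P_u\big(X_{K_1}(u),\ldots,X_{K_{k-1}}(u)\big)\,du,
\end{equation}
with equality for bodies in $\K^n_+$.
\end{Lemma}

\begin{proof}
For bodies in $\K^n_+$, define $S_\phi$ by equality in \eqref{eq_fatou}. The integral formula follows by polarizing Proposition \ref{prop_variation}, and $S_\phi\geq0$ by Lemma \ref{lemma_matrix}. The total mass is $n\phi(K_1,\ldots,K_{k-1},B)$.

The polarization of $\phi$ is continuous, and differences of support functions are dense in $C(S)$. Hence $S_\phi$ extends to a weakly continuous map on all bodies. Inequality \eqref{eq_fatou} follows from \eqref{eq_ae} and Fatou's lemma.
\end{proof}

The next proposition plays the role of Minkowski's existence theorem. The extra term $du$ will prevent the Hessian of the solution from degenerating.

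\begin{Proposition}\label{prop_minkowski}
Let $1\leq k\leq n-1$, and let $\phi\in\M_k$ be smooth with $\phi(B)=\kappa_n$. There is $L\in\K^n$ with $V(L,B[n-1])\leq2\kappa_n$ and
\begin{equation}\label{eq_el}
S_\phi(L[k-1];\cdot)+du\leq(k+1)\,S(L[n-1];\cdot).
\end{equation}
\end{Proposition}

\begin{proof}
Put $w(K):=V(K,B[n-1])=\frac1n\int_Sh_K\,du$ and $F:=\frac1k\phi+w$. Since $F\geq w$, and $w$ controls the diameter, Blaschke's selection theorem yields a minimizer $L$ of $F$ among the bodies of volume $\kappa_n$. From $F(L)\leq F(B)=(1+\frac1k)\kappa_n$ we get
\begin{displaymath}
w(L)\leq2\kappa_n,\qquad\lambda:=\frac{\phi(L)+w(L)}{\kappa_n}\leq k+1.
\end{displaymath}

We may assume that $0$ is an interior point of $L$. Let $f\geq0$ be continuous on $S$. For small $t>0$ consider the Wulff shape
\begin{displaymath}
L_t:=\{x:\langle x,u\rangle\leq h_L(u)-tf(u)\text{ for all }u\in S\}.
\end{displaymath}
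Then $h_L-h_{L_t}\geq tf$. As $t\to0$ we have $L_t\to L$, and Aleksandrov's variational lemma \cite[Section 7.5]{schneider} gives
\begin{displaymath}
s_t:=\left(\frac{\kappa_n}{\vol(L_t)}\right)^{1/n}=1+\frac t{n\kappa_n}\int_Sf\,dS(L[n-1];\cdot)+o(t).
\end{displaymath}
By a telescoping sum and Lemma \ref{lemma_measures},
\begin{align*}
\phi(L)-\phi(L_t)&=\frac1n\sum_{j=0}^{k-1}\int_S(h_L-h_{L_t})\,dS_\phi(L[j],L_t[k-1-j];\cdot)\\
&\geq\frac{kt}n\int_Sf\,dS_\phi(L[k-1];\cdot)+o(t).
\end{align*}
Likewise $w(L)-w(L_t)\geq\frac tn\int_Sf\,du$. The body $s_tL_t$ has volume $\kappa_n$, so
\begin{align*}
0&\leq F(s_tL_t)-F(L)=\tfrac1ks_t^k\phi(L_t)+s_tw(L_t)-F(L)\\
&\leq\frac tn\left(\lambda\int_Sf\,dS(L[n-1];\cdot)-\int_Sf\,dS_\phi(L[k-1];\cdot)-\int_Sf\,du\right)+o(t).
\end{align*}
Since $f\geq0$ is arbitrary and $\lambda\leq k+1$, this proves \eqref{eq_el}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_summand}]
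If $\phi(B)=0$, then $\phi=0$ and we let $L$ be a point. Otherwise we may assume that $\phi(B)=\kappa_n$. Put $c:=(k+1)\binom{n-1}{k-1}$.

\textsc{Step 1:} Suppose that $\phi$ is smooth, and let $L$ be given by Proposition \ref{prop_minkowski}. Comparing absolutely continuous parts in \eqref{eq_el} and using \eqref{eq_fatou}, we obtain
\begin{displaymath}
P_u(X_L(u))+1\leq(k+1)\det X_L(u)\quad\text{for almost all }u.
\end{displaymath}
At such points $X_L(u)$ is positive definite. Lemma \ref{lemma_matrix}, with $d=n-1$ and $r=k-1$, shows that
\begin{displaymath}
P_u(X)\leq c\,D(X[k-1],X_L(u)[n-k])
\end{displaymath}
for all positive semidefinite $X$. We now apply \eqref{eq_fatou} to the volume and get, for every $K\in\K^n_+$,
\begin{equation}\label{eq_domination}
S_\phi(K[k-1];\cdot)\leq c\,S(K[k-1],L[n-k];\cdot).
\end{equation}

Let $\psi(K):=c\,V(K[k],L[n-k])-\phi(K)$. Let $K_0\subset K_1$ be bodies in $\K^n_+$ and $K_t:=(1-t)K_0+tK_1$. By \eqref{eq_domination},
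\begin{displaymath}
\frac d{dt}\psi(K_t)=\frac kn\int_S(h_{K_1}-h_{K_0})\,d\big(c\,S(K_t[k-1],L[n-k];\cdot)-S_\phi(K_t[k-1];\cdot)\big)\geq0.
\end{displaymath}
Thus $\psi(K_0)\leq\psi(K_1)$. By regularization and continuity, $\psi$ is monotone.

\textsc{Step 2:} In general, choose smooth $\phi_j\in\M_k$ with $\phi_j\to\phi$ and $\phi_j(B)=\kappa_n$, and let $L_j$ be the bodies from Step 1. Since $V(L_j,B[n-1])\leq2\kappa_n$, after translation they lie in a ball whose radius depends only on $n$. A subsequence converges to some $L$ in this ball, and $c\,V(\cdot[k],L[n-k])-\phi$ is monotone as a limit of monotone valuations. The body $c^{1/(n-k)}L$ has the required properties.

\textsc{Step 3:} Let $\phi$ be an arbitrary monotone valuation. By \cite{mcmullen77,bernig_fu},
\begin{displaymath}
\phi=a_0+\phi_1+\cdots+\phi_{n-1}+a_n\vol
\end{displaymath}
with constants $a_0\in\R$, $a_n\geq0$ and with $\phi_k\in\M_k$. Choose $L_k$ for $\phi_k$ as above, and put $L:=L_1+\cdots+L_{n-1}$. Then $V(\cdot[k],L[n-k])-V(\cdot[k],L_k[n-k])$ is a sum of mixed volumes, hence monotone. Since
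\begin{displaymath}
\vol(K+L)=\sum_{k=0}^n\binom nkV(K[k],L[n-k]),
\end{displaymath}
the last statement holds with $c=\max(1,a_n)$.
\end{proof}

\section{An extremal valuation on $\C^2$}\label{sec_network}

\begin{Definition}
A {\em balanced network} is a finite graph in $S$ with the following properties. Its edges $e$ are great circle arcs of length less than $\pi$, they meet only in common endpoints, and they carry weights $w_e>0$. At each vertex $v$,
\begin{equation}\label{eq_balance}
\sum_{e\ni v}w_e\tau_e(v)=0,
\end{equation}
where $\tau_e(v)$ is the unit tangent vector at $v$ pointing into $e$.
\end{Definition}

We denote arc length along an edge by $\ell$, and the derivative with respect to $\ell$ by a prime.

\begin{Lemma}\label{lemma_network}
For every balanced network,
\begin{equation}\label{eq_network}
\phi(K):=\sum_ew_e\int_e\big(h_K^2-(h_K')^2\big)\,d\ell
\end{equation}
defines an element of $\M_2$. For $K\in\K^n_+$ and $L\in\K^n$,
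\begin{equation}\label{eq_network2}
\phi(K,L)=\sum_ew_e\int_eh_L\,(h_K''+h_K)\,d\ell.
\end{equation}
\end{Lemma}

\begin{proof}
On each edge, $h_K$ is the support function of a planar projection of $K$. Convergence of bodies therefore implies bounded convergence of $h_K'$ almost everywhere, so $\phi$ is continuous. If $K\cup L$ is convex, then $h_{K\cup L}=\max(h_K,h_L)$ and $h_{K\cap L}=\min(h_K,h_L)$. This gives the valuation property.

Let $h$ be smooth and let $f$ be Lipschitz on $S$. We integrate by parts on each edge. The boundary terms at a vertex $v$ add up to $f(v)\langle\nabla h(v),\sum_{e\ni v}w_e\tau_e(v)\rangle$, which vanishes by \eqref{eq_balance}. Hence
\begin{displaymath}
\sum_ew_e\int_e(hf-h'f')\,d\ell=\sum_ew_e\int_ef\,(h''+h)\,d\ell.
\end{displaymath}
This proves \eqref{eq_network2}. The right hand side vanishes if $h$ is linear, so $\phi$ is translation invariant. For $K\subset L$ in $\K^n_+$, take $h=h_K+h_L$ and $f=h_L-h_K$ to get $\phi(L)-\phi(K)\geq0$. Monotonicity follows by regularization.
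\end{proof}

\begin{Lemma}\label{lemma_stress}
For each $\psi\in\M_2$ there is a unique measure $A_\psi$ on $S$, whose values at $u$ are positive semidefinite operators on $u^\perp$, such that
\begin{displaymath}
\psi(K,L)=\int_Sh_L\,\langle X_K,dA_\psi\rangle,\quad\forall K\in\K^n_+,\ L\in\K^n.
\end{displaymath}
\end{Lemma}

\begin{proof}
For smooth $\psi$, existence is Proposition \ref{prop_variation} with $k=2$. The total mass of the trace of $A_\psi$ is $\psi(B)$. For general $\psi$ we approximate by smooth elements of $\M_2$ and pass to a weak limit.

Let $A$ be the difference of two such measures. Then the scalar measure $\langle D^2g,dA\rangle$ vanishes for each $1$-homogeneous function $g$ which is smooth away from $0$. On $u^\perp$, the Hessian of $|x|$ is the identity $I$, and the Hessian of $\langle Qx,x\rangle/|x|$ is $2Q-\langle Qu,u\rangle I$. Hence $\langle Q,dA\rangle=0$ for every symmetric matrix $Q$, and so $A=0$.
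\end{proof}

The point of having three vectors at a vertex is that they determine their weights up to a common factor.

\begin{Proposition}\label{prop_extremal}
Let $\phi$ be the valuation of a connected balanced network in which every vertex lies on exactly three edges. If $\phi=\psi+\tilde\psi$ with $\psi,\tilde\psi\in\M_2$, then $\psi$ is a multiple of $\phi$.
\end{Proposition}

\begin{proof}
By \eqref{eq_network2}, $A_\phi$ equals $w_e\,u'\otimes u'\,d\ell$ on each edge $e$ and vanishes elsewhere. By uniqueness, $A_\phi=A_\psi+A_{\tilde\psi}$. A positive semidefinite summand of an operator of rank one is a multiple of it. Thus $A_\psi=\theta A_\phi$ for a measurable function $\theta$ with values in $[0,1]$.

Translation invariance gives $\psi(K,\{x\})=0$ for all $x$. By linearity, we obtain the vector identity
\begin{equation}\label{eq_closed}
\sum_ew_e\int_e\theta\,(g''+g)\,u\,d\ell=0,\quad\forall g\in C^\infty(S).
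\end{equation}

First let $g$ be supported near the interior of a single edge. Then \eqref{eq_closed} says that $(\theta u)''+\theta u=0$ in the sense of distributions. In particular $\theta$ is smooth along the edge. Since $u''+u=0$, the equation becomes $\theta''u+2\theta'u'=0$. As $u$ and $u'$ are independent, $\theta$ is a constant $\theta_e$ on $e$.

Next let $g$ be supported near a vertex $v$ and equal to $1$ close to $v$. Two integrations by parts turn \eqref{eq_closed} into
\begin{displaymath}
\sum_{e\ni v}\theta_ew_e\tau_e(v)=0.
\end{displaymath}
The three unit vectors $\tau_e(v)$ are distinct, so they are not collinear. Up to a factor, \eqref{eq_balance} is therefore their only linear relation, and the three numbers $\theta_e$ are equal. The network is connected, so $\theta$ is constant and $\psi=\theta\phi$.
\end{proof}

\begin{Proposition}\label{prop_example}
There is an even valuation $\phi\in\M_2$ on $\C^2$ which spans an extreme ray of $\M_2$ and violates \eqref{eq_bm}.
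\end{Proposition}

\begin{proof}
Let $\omega=e^{i\pi/4}$ and let $s>0$ be small. For $a\in\mathbb{Z}/8\mathbb{Z}$ put
\begin{displaymath}
p_a:=(\omega^a,s\,\omega^{3a}),\qquad q_a:=(s\,\omega^a,\omega^{3a}).
\end{displaymath}
We project these sixteen points radially to $S$ and join the pairs
\begin{displaymath}
p_ap_{a+1},\qquad q_aq_{a+3},\qquad p_aq_a
\end{displaymath}
by shortest arcs. This graph (the M\"obius-Kantor graph) is connected, and each vertex lies on three edges.

For $s=0$, the first two families are the sides of regular octagons on the unit circles of the two coordinate lines. The third family then consists of eight disjoint quarter circles joining them. Thus for $s=0$ the arcs meet only in common endpoints, where they have distinct directions. The same is true for small $s$.

Give an edge $xy$ the weight $c_{xy}|x\wedge y|$, where $c_{xy}=1$ for the first two families and
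\begin{displaymath}
c_{xy}=\varepsilon:=\frac{2\sqrt2\,s}{1-s^2}
\end{displaymath}
for the third. At the vertex $x/|x|$, the vector $|x\wedge y|\,\tau_{xy}$ is $|x|$ times the component of $y$ orthogonal to $x$. So \eqref{eq_balance} says that $\sum_yc_{xy}\,y$ is a real multiple of $x$. We compute
\begin{align*}
p_1+p_{-1}+\varepsilon q_0&=(\sqrt2+\varepsilon s,\ \varepsilon-\sqrt2s)=(\sqrt2+\varepsilon s)\,p_0,\\
q_3+q_{-3}+\varepsilon p_0&=(\varepsilon-\sqrt2s,\ \sqrt2+\varepsilon s)=(\sqrt2+\varepsilon s)\,q_0.
\end{align*}
The unitary map $\operatorname{diag}(\omega,\omega^3)$ shifts $a$ by one, so the network is balanced at all vertices. The fourth power of this map is $-I$. Hence the valuation $\phi_s$ given by \eqref{eq_network} is even. It is extremal by Proposition \ref{prop_extremal}.

Let $D_1,D_2$ be the unit discs in the two coordinate lines, with support functions $|z_1|$ and $|z_2|$. As $s\to0$, the weights of the first two families tend to $1/\sqrt2$, and those of the third tend to $0$. On the arcs $p_ap_{a+1}$, the functions $|z_1|-1$ and $|z_2|$ and their derivatives are $O(s)$. On the arcs $q_aq_{a+3}$ the same holds with $z_1$ and $z_2$ exchanged. Therefore
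\begin{displaymath}
\phi_s(D_1)\to\sqrt2\pi,\qquad\phi_s(D_2)\to\sqrt2\pi,\qquad\phi_s(D_1+D_2)\to2\sqrt2\pi.
\end{displaymath}
Inequality \eqref{eq_bm} would force the last limit to be at least $4\sqrt2\pi$. So $\phi=\phi_s$ has the required properties for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cones}]
For $k=1$ and $k=n-1$ the equality $\M_k=\Cc_k$ follows from \cite{firey,mcmullen90}. Let $2\leq k\leq n-2$. Let $\phi$ be the valuation on $W:=\C^2$ from Proposition \ref{prop_example}, normalized to take the value $1$ at the unit ball of $W$.

\textsc{Step 1:} Let $\mathcal{B}$ be the set of monotone valuations of degree $2$ on $W$ with this normalization. Let $\mathcal{S}\subset\mathcal{B}$ be the closed subset of those which satisfy \eqref{eq_bm}. We claim that $\phi$ is not in the closed convex cone $\mathcal{L}$ generated by $\mathcal{S}$.

Otherwise $\phi$ lies in $\overline{\conv}\,\mathcal{S}$, which is compact by Lemma \ref{lemma_compact}. Being an extreme point of $\mathcal{B}$, it is an extreme point of $\overline{\conv}\,\mathcal{S}$. By Milman's theorem \cite[Theorem 3.25]{rudin}, such a point belongs to $\mathcal{S}$. This contradicts Proposition \ref{prop_example}.

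\textsc{Step 2:} Choose an orthogonal decomposition $\R^n=W\oplus U\oplus U'$ with $\dim U=k-2$, and let $Q$ be a unit cube in $U$. For $\psi\in\Val_k$ put
\begin{displaymath}
(T\psi)(K):=\binom k2\psi(K[2],Q[k-2]),\quad K\subset W.
\end{displaymath}
Then $T$ is a continuous linear map into the space of continuous valuations of degree $2$ on $W$. If $\psi$ is of the form \eqref{eq_mixed}, then $T\psi$ is monotone and satisfies \eqref{eq_bm}. Hence $T(\Cc_k)\subset\mathcal{L}$.

Now define, with $\phi(\emptyset)=0$,
\begin{displaymath}
\tilde\phi(K):=\int_U\phi\big(((K|(W\oplus U))-y)\cap W\big)\,dy,\quad K\in\K^n.
\end{displaymath}
Projections and sections preserve inclusions, as well as the union and the intersection of two bodies whose union is convex. So $\tilde\phi$ is a monotone valuation. It is translation invariant, even and homogeneous of degree $k$. For $K\subset W$ we have $\tilde\phi(K+tQ)=t^{k-2}\phi(K)$, which means that $T\tilde\phi=\phi$. By Step 1, $\tilde\phi\notin\Cc_k$.

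Finally, $\tilde\phi$ is a limit of smooth even elements of $\M_k$. Since $\Cc_k$ is closed, one of them lies outside $\Cc_k$.
\end{proof}

\section{Unitarily invariant valuations}

In this section $\R^n=\C^m$. Here a different obstruction appears: the Klain functions of mixed volumes satisfy linear inequalities.

\begin{Lemma}\label{lemma_linear}
Let $\nu$ be a $\U(m)$-invariant signed measure on $\Gr_k$ such that $\int\cos(E,F)\,d\nu(E)\geq0$ for all $F\in\Gr_k$. Then
\begin{displaymath}
\int_{\Gr_k}\Kl_\phi\,d\nu\geq0,\quad\forall\phi\in\Cc_k.
\end{displaymath}
\end{Lemma}

\begin{proof}
Put $j:=n-k$ and $\psi(L):=\int\vol_j(L|E^\perp)\,d\nu(E)$. Then $\psi\in\Val_j^{\U(m)}$, and $\Kl_\psi\geq0$ by assumption. If $\phi=V(\cdot[k],L_1,\ldots,L_j)$, then \eqref{eq_projection} gives
\begin{displaymath}
\binom nk\int_{\Gr_k}\Kl_\phi\,d\nu=\psi(L_1,\ldots,L_j).
\end{displaymath}
By continuity, it is enough to show that the right hand side is non-negative when the $L_i$ are polytopes.

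For $t_1,\ldots,t_j>0$, the normal fan of $\sum t_iL_i$ does not depend on the $t_i$. Each $j$-dimensional face has the form $\sum t_iF_i$ with fixed faces $F_i$ of $L_i$. Its direction and its exterior angle do not depend on the $t_i$. Its volume is a polynomial in the $t_i$ whose coefficients are positive multiples of mixed volumes, hence non-negative. By Proposition \ref{prop_angular}, the polynomial $\psi(\sum t_iL_i)$ has non-negative coefficients. One of them is $j!\,\psi(L_1,\ldots,L_j)$.
\end{proof}

The K\"ahler angle $\theta\in[0,\pi/2]$ of a real plane $F$ with orthonormal basis $a,b$ is defined by $\cos\theta=|\langle ia,b\rangle|$. The plane is {\it isotropic} if $\theta=\pi/2$.

\begin{Lemma}\label{lemma_klain}
If $F$ has K\"ahler angle $\theta$, then
\begin{displaymath}
\Kl_{\Phi_\C}(F^\perp)=\frac{1+\cos^2\theta}n,\qquad\Kl_{\Phi_\R}(F^\perp)=\frac1{n-1}.
\end{displaymath}
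\end{Lemma}

\begin{proof}
The first number is the mean of $\cos(\C z,F)$ over all unit vectors $z$. We may assume that $F$ is spanned by $e_1$ and $\cos\theta\,ie_1+\sin\theta\,e_2$. Then $\cos(\C z,F)$ is the absolute value of a Hermitian form in $(z_1,z_2)$ with matrix
\begin{displaymath}
\begin{pmatrix}\cos\theta&\pm\frac i2\sin\theta\\ \mp\frac i2\sin\theta&0\end{pmatrix}.
\end{displaymath}
Its eigenvalues are $1-\alpha$ and $-\alpha$, where $\alpha=\frac12(1-\cos\theta)$. After a unitary change of coordinates, the form equals $(|z_1|^2+|z_2|^2)(t-\alpha)$ with $t=|z_1|^2/(|z_1|^2+|z_2|^2)$. The first factor has mean $2/m$, and $t$ is independent of it and uniform on $[0,1]$. The mean of the absolute value is thus
\begin{displaymath}
\frac2m\cdot\frac{\alpha^2+(1-\alpha)^2}2=\frac{1+\cos^2\theta}n.
\end{displaymath}

The second number is the mean of the first over all planes $F$. The mean of $\cos^2\theta$ is $\frac1{n-1}$, which gives the stated value.
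\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_unitary}]
i) If $\phi$ is given by a non-negative measure, then $\phi\in\Cc_k$ by \eqref{eq_projection}.

For the converse, let $\phi_F(K):=\int_{\U(m)}\vol_k(K|gF)\,dg$ for $F\in\Gr_k$. These valuations form a compact subset of the finite-dimensional space $\Val_k^{\U(m)}$, and they take the same positive value at $B$. The convex cone which they generate is therefore closed. Each of its elements is given by a non-negative measure.

Suppose that $\phi\in\Val_k^{\U(m)}$ is not in this cone. Then some linear functional on $\Val_k^{\U(m)}$ is negative at $\phi$ and non-negative at all $\phi_F$. By Klain's injectivity theorem it has the form $\psi\mapsto\int\Kl_\psi\,d\nu$ for a signed measure $\nu$. By averaging we may assume that $\nu$ is $\U(m)$-invariant. The value of the functional at $\phi_F$ is $\int\cos(E,F)\,d\nu(E)$. Lemma \ref{lemma_linear} now shows that $\phi\notin\Cc_k$.

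\smallskip
ii) Put $\phi_t:=\Phi_\R-t\Phi_\C$. We first decide when $\phi_t$ is monotone.

For $K\in\K^n_+$, the first variation of $\vol_{n-2}(K|E)$ is a measure on $S\cap E$. Its density at $u$ is
\begin{displaymath}
\det(X|_{E\cap u^\perp})=\det X\cdot\det(X^{-1}|_{E^\perp}),\quad X=X_K(u),
\end{displaymath}
where the restrictions are those of quadratic forms. Let $v_1,\ldots,v_{n-1}$ be an orthonormal eigenbasis of $X^{-1}$, with eigenvalues $y_i>0$. For a plane $F\subset u^\perp$,
\begin{displaymath}
\det(X^{-1}|_F)=\sum_{i<j}y_iy_j\cos^2(F,v_i\wedge v_j).
\end{displaymath}
We average over $E$. For $\Phi_\R$, the plane $F=E^\perp$ is uniformly distributed in $u^\perp$, and the mean of $\cos^2(F,v_i\wedge v_j)$ is $\binom{n-1}2^{-1}$. For $\Phi_\C$ we have $F=\C z$, with $z$ uniform on the unit sphere of $(\C u)^\perp\cong\C^{m-1}$. Denote the mean of $\cos^2(\C z,v_i\wedge v_j)$ by $\beta_{ij}$. Up to a positive constant, the polynomial $P_u(X)$ of $\phi_t$ is
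\begin{displaymath}
\det X\sum_{i<j}y_iy_j\left(\frac1{(2m-1)(m-1)}-t\beta_{ij}\right).
\end{displaymath}
It is non-negative for all $X$ if and only if every bracket is non-negative for every orthonormal basis.

Write $(\cdot,\cdot)$ for the Hermitian product. Then $\cos(\C z,v_i\wedge v_j)\leq|(v_i,z)|\,|(v_j,z)|$. For a unit vector $v$, the mean of $|(v,z)|^4$ is at most $\frac2{m(m-1)}$. By the Cauchy-Schwarz inequality,
\begin{displaymath}
\beta_{ij}\leq\frac2{m(m-1)},
\end{displaymath}
and equality holds if $v_i,v_j$ span a complex line in $(\C u)^\perp$. By Proposition \ref{prop_variation}, $\phi_t$ is monotone exactly for $t\leq\frac m{4m-2}$.

Next we decide when $\phi_t\in\Cc_{n-2}$. Let $\nu_\C$ and $\nu_\R$ be the probability measures defining $\Phi_\C$ and $\Phi_\R$, and put $\nu:=\nu_\C-\frac{n-1}n\nu_\R$. If $F$ has K\"ahler angle $\theta$, then Lemma \ref{lemma_klain} gives
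\begin{displaymath}
\int\cos(E,F^\perp)\,d\nu(E)=\frac{\cos^2\theta}n\geq0.
\end{displaymath}
So Lemma \ref{lemma_linear} applies to $\nu$. Using Lemma \ref{lemma_klain} again, we find
\begin{displaymath}
\int\Kl_{\phi_t}\,d\nu=\left(\frac1{n-1}-\frac{2t}n\right)-\frac{1-t}n=\frac1n\left(\frac1{n-1}-t\right).
\end{displaymath}
Hence $\phi_t\in\Cc_{n-2}$ implies $t\leq\frac1{n-1}$.

For the converse, let $\Phi_0(K)$ be the mean of $\vol_{n-2}(K|F^\perp)$ over all isotropic planes $F$. The space $\Val_{n-2}^{\U(m)}$ has dimension $2$, so $\Phi_0$ is a linear combination of $\Phi_\R$ and $\Phi_\C$. The three valuations agree at $B$. By the symmetry of $\cos(E,F)$ and Lemma \ref{lemma_klain}, their Klain functions take the values $\frac1n$, $\frac1{n-1}$ and $\frac2n$ at a complex hyperplane. These two conditions give
\begin{displaymath}
(n-2)\Phi_0=(n-1)\Phi_\R-\Phi_\C.
\end{displaymath}
For $0\leq t\leq\frac1{n-1}$, the valuation $\phi_t$ is thus a non-negative combination of $\Phi_\R$ and $\Phi_0$, and it lies in $\Cc_{n-2}$.
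\end{proof}

\begin{thebibliography}{99}

\bibitem{abardia_bernig} J. Abardia and A. Bernig, Projection bodies in complex vector spaces, {\it Adv. Math.} 227 (2011), 830--846.

\bibitem{adiprasito_babaee} K. Adiprasito and F. Babaee, Convexity of complements of tropical varieties, and approximations of currents, {\it Math. Ann.} 373 (2019), 237--251.

\bibitem{alesker01} S. Alesker, Description of translation invariant valuations on convex sets with solution of P. McMullen's conjecture, {\it Geom. Funct. Anal.} 11 (2001), 244--272.

\bibitem{alesker03} S. Alesker, Hard Lefschetz theorem for valuations, complex integral geometry, and unitarily invariant valuations, {\it J. Differential Geom.} 63 (2003), 63--95.

\bibitem{alesker06} S. Alesker, Theory of valuations on manifolds, I. Linear spaces, {\it Israel J. Math.} 156 (2006), 311--339.

\bibitem{babaee_huh} F. Babaee and J. Huh, A tropical approach to a generalized Hodge conjecture for positive currents, {\it Duke Math. J.} 166 (2017), 2749--2813.

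\bibitem{bernig_fu} A. Bernig and J. H. G. Fu, Hermitian integral geometry, {\it Ann. of Math.} 173 (2011), 907--945.

\bibitem{dang_xiao} N.-B. Dang and J. Xiao, Positivity of valuations on convex bodies and invariant valuations by linear actions, {\it J. Geom. Anal.} 31 (2021), 10718--10777.

\bibitem{firey} W. J. Firey, A functional characterization of certain mixed volumes, {\it Israel J. Math.} 24 (1976), 274--281.

\bibitem{hug} D. Hug, Contributions to affine surface area, {\it Manuscripta Math.} 91 (1996), 283--301.

\bibitem{klain} D. A. Klain, Even valuations on convex bodies, {\it Trans. Amer. Math. Soc.} 352 (2000), 71--93.

\bibitem{knoerr} J. Knoerr, Smooth valuations on convex bodies and finite linear combinations of mixed volumes, {\it Proc. Lond. Math. Soc.} (2025).

\bibitem{lehmann_xiao} B. Lehmann and J. Xiao, Correspondences between convex geometry and complex geometry, {\it \'Epijournal G\'eom. Alg\'ebrique} 1 (2017).

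\bibitem{mcmullen77} P. McMullen, Valuations and Euler-type relations on certain classes of convex polytopes, {\it Proc. London Math. Soc.} 35 (1977), 113--135.

\bibitem{mcmullen80} P. McMullen, Continuous translation-invariant valuations on the space of compact convex sets, {\it Arch. Math.} 34 (1980), 377--384.

\bibitem{mcmullen90} P. McMullen, Monotone translation invariant valuations on convex bodies, {\it Arch. Math.} 55 (1990), 595--598.

\bibitem{popovici} D. Popovici, Sufficient bigness criterion for differences of two nef classes, {\it Math. Ann.} 364 (2016), 649--655.

\bibitem{rudin} W. Rudin, {\it Functional Analysis}, second edition, McGraw-Hill, 1991.

\bibitem{schneider} R. Schneider, {\it Convex Bodies: The Brunn-Minkowski Theory}, second expanded edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
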